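\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\nW}{{}_{n}W}

\begin{document}

\title{On co-adapted couplings of Brownian motion\\ and its iterated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kendall conjectured that Brownian motion, together with any finite family of its iterated path and time integrals, admits a successful co-adapted coupling. We show that this is false in every dimension $d\geq 3$: two co-adapted copies of $(B,\int B\,dt,\int BB'\,dt)$ with different initial values never meet. In high dimension it is false even without time integrals. In contrast, we prove the conjecture for integrals of every order if $d=1$, and for integrals of order two in every dimension, with a tail exponent for the coupling time arbitrarily close to the optimal value $1/2$. The couplings are obtained by cancelling a perturbation of the noise with its delayed linear interpolation.
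\end{abstract}

\tableofcontents

\section{Overview}

\subsection{Couplings of hypoelliptic diffusions}

A coupling of a diffusion consists of two copies of it on one probability space. It is \emph{successful} if the copies meet almost surely. It is \emph{co-adapted}, or an immersion coupling, if both copies are driven by Brownian motions of one filtration, so that neither can use the future of the other. These are the couplings that can be built and analysed by stochastic calculus. For a hypoelliptic diffusion they pose a control problem with more coordinates than noise directions, and the model case is Brownian motion together with its iterated integrals.

Ben Arous, Cranston and Kendall~\cite{BCK} found successful co-adapted couplings for planar Brownian motion with its L\'evy area and for scalar Brownian motion with its time integral. Kendall and Price~\cite{KP} treated any finite number of iterated time integrals of a scalar Brownian motion. Kendall~\cite{K07} coupled all L\'evy areas in any dimension, and studied the coupling time in~\cite{K10}. In~\cite{K07} he conjectured that the areas can be replaced by any finite set of iterated path and time integrals, provided the initial values are algebraically compatible. Banerjee and Kendall~\cite{BK18} confirmed this for integrals of monomials against a planar Brownian motion.

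The negative results that we know of concern the quality of co-adapted couplings. Such couplings may miss the total variation rate~\cite{BK16,BGM}, and on the Heisenberg group they cannot keep the two copies at bounded distance in $L^{2}$~\cite{BJ}. In this work we show that the conjecture itself is false. We also determine, for every dimension except two, the orders up to which it holds.

\subsection{Statement of the main result}

Let $d,N\in\mathbb{N}$ and let $\mathcal{T}$ be the real tensor algebra on the letters $e_{0},e_{1},\dots,e_{d}$, truncated at words of length $N$. Its unit is $\one$, and $y^{w}$ is the coefficient of the word $w$ in $y\in\mathcal{T}$. In particular, $y^{0}$ is the coefficient of $e_{0}$. We take the words to be orthonormal and write $|\cdot|$ for all Euclidean and Hilbert--Schmidt norms. The transpose of a matrix $A$ is $A'$. Let $\g\subset\mathcal{T}$ be the Lie algebra generated by the letters and $G:=\exp(\g)$.

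For a $d$-dimensional Brownian motion $W$ we consider the Stratonovich equation
\begin{equation}\label{SDE}
dX_{t}=X_{t}e_{0}\,dt+\sum_{i=1}^{d}X_{t}e_{i}\circ dW^{i}_{t},\qquad X_{0}=x\in G.
\end{equation}
Its solution is $X=xS$, where the \emph{signature} $S$ is the solution started at $\one$. The coordinates of $S$ are the iterated integrals of $(t,W_{t})$ of order at most $N$. Let $\pi:\mathcal{T}\to\mathcal{T}$ be the algebra homomorphism that deletes all words containing the letter $0$. Then $\pi X$ involves path integrals only. It is the horizontal Brownian motion of the free Carnot group of rank $d$ and step $N$.

A \emph{co-adapted coupling from $(x,\tilde{x})$} is a filtered probability space satisfying the usual conditions and carrying two $d$-dimensional $(\F_{t})$-Brownian motions $W$ and $\tilde{W}$. With their signatures $S$ and $\tilde{S}$ we set
\[
X:=xS,\qquad \tilde{X}:=\tilde{x}\tilde{S},\qquad \tau:=\inf\{t\geq 0\,|\,X_{t}=\tilde{X}_{t}\}.
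\]
Since $X^{0}_{t}=x^{0}+t$, a meeting requires $x^{0}=\tilde{x}^{0}$. If co-adaptedness is not demanded, this condition is also sufficient (Remark~\ref{Rem:TV}).

\begin{theorem}[Co-adapted couplings of iterated integrals]\label{Main}
For $x,\tilde{x}\in G$ the following three assertions hold.
\begin{enumerate}[(i)]
\item Let $d=1$ or $N\leq 2$, and let $x^{0}=\tilde{x}^{0}$. For each $\gamma\in(0,1/2)$ there are a co-adapted coupling from $(x,\tilde{x})$ and $c>0$ such that $P(\tau>t)\leq ct^{-\gamma}$ for all $t\geq 1$.
\item Let $d\geq 3$, $N\geq 3$ and $x\neq\tilde{x}$. Then every co-adapted coupling from $(x,\tilde{x})$ satisfies $P(\tau<\infty)=0$.
\item Let $d\geq 400$, $N\geq 3$ and $\pi x\neq\pi\tilde{x}$. Then every co-adapted coupling from $(x,\tilde{x})$ satisfies $P(\pi X_{t}=\pi\tilde{X}_{t}\text{ for some }t\geq 0)=0$.
\end{enumerate}
\end{theorem}

Assertion (ii) disproves Kendall's conjecture. As it applies to every pair of distinct starting points, no compatibility condition can repair the statement. Assertion (iii) shows that the failure is not caused by the time integrals. We have not optimised the number $400$.

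Assertion (i) contains the existence results of~\cite{BCK,KP,K07}. It adds all mixed integrals in dimension one, the joint coupling of areas and time integrals in any dimension, and the rate. If $x^{i}\neq\tilde{x}^{i}$ for some $i\geq 1$, the coupling inequality for Brownian motion excludes every $\gamma>1/2$. We do not decide the case $d=2$, $N\geq 3$, where the result of~\cite{BK18} remains the best one known to us.

Our method comes from the proof of the support theorem by Cont and Kalinin~\cite{CK}, which develops that of Millet and Sanz-Sol\'e~\cite{MS}. There the noise is steered by subtracting its \emph{delayed} linear interpolation. The delay keeps the feedback adapted, and the cancellation leaves a correction term involving derivatives of the coefficients. We use this correction term as a control: it is how the coupling moves in the directions of Lie brackets. In~\cite{CK} the perturbed noise is Brownian only after a change of measure, which a coupling cannot afford. We therefore realise the feedback by martingales, whose stakes are given by Girsanov densities. These reach their target in $L^{\alpha}$ for $\alpha<1$, an effect related to Dudley's representation theorem~\cite{Du}. The use of rotations of the noise to move areas is due to Kendall~\cite{K07}.

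One step of this construction requires $d=1$. The first directions that it misses point to the martingale behind (ii); see Remark~\ref{Rem:break}. The proofs of (ii) and (iii) are then direct and do not depend on (i).

\medskip
{\bf Outline}. Section~\ref{S2} fixes notation and reduces Theorem~\ref{Main} to four statements. Section~\ref{S3} uses delayed interpolations to find the directions that an adapted control can attain. Section~\ref{S4} proves the two non-meeting results. Section~\ref{S5} turns attainability into a successful coupling and completes the proof.

\section{Preliminaries}\label{S2}

Unless stated otherwise, $c$ denotes a constant that depends only on $d$, $N$ and the exponents of the moments involved. It may change from line to line.

\subsection{Signatures and the difference process}

We recall standard facts on signatures, for which we refer to~\cite{FV}. The process $S$ takes values in $G$, and $\sup_{t\leq 1}(|S_{t}|+|S_{t}^{-1}|)$ has moments of all orders. For $s\leq t$ the element $S_{s,t}:=S_{s}^{-1}S_{t}$ is the signature of the increments of $W$ on $[s,t]$. It is independent of $\F_{s}$ and distributed as $S_{t-s}$. Every $x\in G$ satisfies $x^{ij}+x^{ji}=x^{i}x^{j}$ if $N\geq 2$.

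Let $\g_{0}:=\{y\in\g\,|\,y^{0}=0\}$ and $G_{0}:=\exp(\g_{0})=\{z\in G\,|\,z^{0}=0\}$. The ideal $\g_{0}$ is the smallest subspace that contains $e_{1},\dots,e_{d}$ and is invariant under $[e_{i},\cdot\,]$ for $i=0,\dots,d$.

For $r>0$ let $\delta_{r}$ be the automorphism of $\mathcal{T}$ with $\delta_{r}e_{0}=r^{2}e_{0}$ and $\delta_{r}e_{i}=re_{i}$ for $i\geq 1$. The Brownian motion $t\mapsto r(W_{s+t/r^{2}}-W_{s})$ has signature $\delta_{r}S_{s,s+t/r^{2}}$. Moreover,
\begin{equation}\label{Dil}
r|z-\one|\leq|\delta_{r}z-\one|\leq r^{2N}|z-\one|\quad\text{for $z\in G$ and $r\geq 1$.}
\end{equation}

Given a co-adapted coupling, we call $Z:=X^{-1}\tilde{X}$ its \emph{difference process}. It satisfies
\begin{equation}\label{Flow}
Z_{t}=S_{s,t}^{-1}Z_{s}\tilde{S}_{s,t}\quad\text{for $s\leq t$,}
\end{equation}
and $\tau$ is its hitting time of $\one$. If $x^{0}=\tilde{x}^{0}$, then $Z$ takes values in $G_{0}$. By the Kunita--Watanabe inequality, $d\langle W^{i},\tilde{W}^{j}\rangle_{t}=J^{ij}_{t}\,dt$ for a progressively measurable matrix process $J$ of operator norm at most one. With sums over $i,j\in\{1,\dots,d\}$, It\^o's formula gives
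\begin{equation}\label{ItoZ}
\begin{split}
dZ&=\sum_{j}Ze_{j}\,d\tilde{W}^{j}-\sum_{i}e_{i}Z\,dW^{i}\\
&\quad+\Big(Ze_{0}-e_{0}Z+\frac12\sum_{i}(e_{i}^{2}Z+Ze_{i}^{2})-\sum_{i,j}J^{ij}e_{i}Ze_{j}\Big)dt.
\end{split}
\end{equation}

\begin{remark}\label{Rem:TV}
Let $z:=x^{-1}\tilde{x}\in G_{0}$. By scaling, the total variation distance between the laws of $X_{t}$ and $\tilde{X}_{t}$ equals that between the laws of $S_{1}$ and $(\delta_{t^{-1/2}}z)S_{1}$. By H\"ormander's theorem, $S_{1}$ has a density on the coset $G_{0}\exp(e_{0})$. Translations are continuous in $L^{1}$, so the distance tends to zero. Hence a maximal coupling~\cite{Go} is successful. The obstruction in Theorem~\ref{Main} is thus caused by co-adaptedness alone.
\end{remark}

\subsection{Couplings defined by non-anticipative controls}\label{S2.2}

In this subsection and in Sections~\ref{S3}, \ref{S5.1} and~\ref{S5.2}, $\beta$ is a scalar Brownian motion independent of $W$, and $(\F_{t})$ is the augmented filtration of $(W,\beta)$. A \emph{control} is a pair $a=(u,R)$ of bounded predictable processes on $[0,1]$, where $u$ is $\R^{d}$-valued and $R$ takes values in the antisymmetric $d\times d$ matrices. We set $\|a\|:=\sup(|u|+|R|)$. If $\|a\|\leq 1$, then
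\begin{equation}\label{Wtilde}
\tilde{W}_{t}:=\int_{0}^{t}(I-u_{s}u_{s}')^{1/2}e^{R_{s}}\,dW_{s}+\int_{0}^{t}u_{s}\,d\beta_{s}
\end{equation}
is an $(\F_{t})$-Brownian motion, by L\'evy's characterisation. The zero control gives $\tilde{W}=W$.

For $y\in\g_{0}$ we define the $\g_{0}$-valued process $Y_{t}(y):=S_{t}yS_{t}^{-1}$. It is linear in $y$, starts at $y$ and satisfies
\begin{equation}\label{ItoY}
dY(y)=Y(\mathcal{A}y)\,dt+\sum_{i=1}^{d}Y([e_{i},y])\,dW^{i},\qquad \mathcal{A}y:=[e_{0},y]+\frac12\sum_{i=1}^{d}[e_{i},[e_{i},y]].
\end{equation}
In particular, $E[|Y_{t}(y)-Y_{s}(y)|^{p}]\leq c|y|^{p}|t-s|^{p/2}$ for $p\geq 2$ and $s,t\in[0,1]$. Lemma~\ref{Lem:lin} will show that the first-order effect of a control on the difference process is described by the linear map
\begin{equation}\label{Phi}
\Phi(a):=\sum_{j=1}^{d}\int_{0}^{1}Y(e_{j})\Big(u^{j}\,d\beta+\sum_{i=1}^{d}R^{ji}\,dW^{i}\Big)+\frac12\sum_{i,j=1}^{d}\int_{0}^{1}R^{ji}\,Y([e_{i},e_{j}])\,dt.
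\end{equation}

Let $\alpha\in(0,1)$. We equip the space $L^{\alpha}$ of $\g_{0}$-valued random variables with a finite moment of order $\alpha$ with the metric $(\zeta,\zeta')\mapsto E[|\zeta-\zeta'|^{\alpha}]$, and let $\HH_{\alpha}$ be the closure of the range of $\Phi$. This is a linear space, and it is closed under limits in $L^{1}$. We call $y\in\g_{0}$ \emph{attainable} if
\[
\xi Y_{s}(y)\in\HH_{\alpha}\quad\text{for all $s\in[0,1)$ and all bounded $\F_{s}$-measurable $\xi:\Omega\to\R$.}
\]
The attainable directions form a linear subspace $\kk_{\alpha}$ of $\g_{0}$.

\begin{proposition}\label{Prop:att}
If $d=1$ or $N\leq 2$, then $\kk_{\alpha}=\g_{0}$ for every $\alpha\in(0,1)$.
\end{proposition}

\begin{theorem}\label{Thm:crit}
Let $d$ and $N$ be such that $\kk_{\alpha}=\g_{0}$ for every $\alpha\in(0,1)$. Then the conclusion of Theorem~\ref{Main}(i) holds for all $x,\tilde{x}\in G$ with $x^{0}=\tilde{x}^{0}$.
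\end{theorem}

\subsection{Functionals that cannot meet again}

The negative assertions follow from two rigidity properties. Both hold for any two $d$-dimensional Brownian motions $W$ and $\tilde{W}$ of one filtration. For the first, let
\begin{equation}\label{Triple}
B_{t}=B_{0}+W_{t},\qquad V_{t}=V_{0}+\int_{0}^{t}B_{s}\,ds,\qquad Q_{t}=Q_{0}+\int_{0}^{t}B_{s}B_{s}'\,ds
\end{equation}
with deterministic initial values. Define $(\tilde{B},\tilde{V},\tilde{Q})$ in the same way from $\tilde{W}$ and possibly different initial values.

\begin{proposition}\label{Prop:time}
Let $d\geq 3$. Almost surely, if $(B,V,Q)$ and $(\tilde{B},\tilde{V},\tilde{Q})$ agree at some time $t$, then they agree on all of $[0,t]$.
\end{proposition}

\begin{proposition}\label{Prop:free}
Let $d\geq 400$ and $N\geq 3$. Almost surely, if $\pi X_{t}=\pi\tilde{X}_{t}$ at some time $t$, then $W=\tilde{W}$ on $[0,t]$.
\end{proposition}

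\section{Attainable directions}\label{S3}

We fix $\alpha\in(0,1)$ and write $\HH$ and $\kk$ for $\HH_{\alpha}$ and $\kk_{\alpha}$. In this section $0\leq s<t<1$, and $\xi$ is a bounded $\F_{s}$-measurable random variable. Dividing by $t-s$ and letting $t\downarrow s$, we see that
\begin{equation}\label{Diff}
y\in\kk\quad\text{if}\quad\xi\int_{s}^{t}Y_{r}(y)\,dr\in\HH\quad\text{for all such $s,t,\xi$.}
\end{equation}

\subsection{Delayed linear interpolations}

For $n\geq 2$ let $\Delta:=(t-s)/n$, $t_{k}:=s+k\Delta$ and $\Delta_{k}W:=W_{t_{k}}-W_{t_{k-1}}$. As in~\cite{CK}, let $\nW$ be the continuous process on $[s,t]$ that equals $W_{s}$ on $[s,t_{1}]$ and has slope $\Delta_{k}W/\Delta$ on $[t_{k},t_{k+1}]$ for $k=1,\dots,n-1$. It is adapted, because it runs one cell behind $W$.

\begin{lemma}\label{Lem:WZ}
For $y\in\g_{0}$ and $i\in\{1,\dots,d\}$ we have, in $L^{1}$,
\begin{equation}\label{WZ}
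\lim_{n\uparrow\infty}\int_{s}^{t}Y_{r}(y)\,d\nW^{i}_{r}=\int_{s}^{t}Y_{r}(y)\,dW^{i}_{r}+\int_{s}^{t}Y_{r}([e_{i},y])\,dr=:I_{i}(y).
\end{equation}
If $y\in\kk$, then $\xi I_{i}(y)\in\HH$.
\end{lemma}

\begin{proof}
Write $Y$ for $Y(y)$. The integral on the left equals $\sum_{k=1}^{n-1}(Y_{t_{k}}+\varepsilon_{k})\Delta_{k}W^{i}$, where $\varepsilon_{k}$ is the average of $Y_{r}-Y_{t_{k}}$ over $r\in[t_{k},t_{k+1}]$. According to~\eqref{ItoY}, we split $\varepsilon_{k}$ into a drift part and a martingale part. Their $L^{4}$ norms are $O(\Delta)$ and $O(\Delta^{1/2})$, respectively.

The drift parts contribute $O(n\Delta^{3/2})$ to the sum in $L^{2}$. The martingale part of $\varepsilon_{k}$ is $\F_{t_{k+1}}$-measurable and has conditional mean zero given $\F_{t_{k}}$, while $\Delta_{k}W^{i}$ is $\F_{t_{k}}$-measurable. The corresponding terms are therefore orthogonal and contribute $O(n^{1/2}\Delta)$. Both contributions vanish in the limit.

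It remains to consider
\[
\sum_{k=1}^{n-1}Y_{t_{k-1}}\Delta_{k}W^{i}+\sum_{k=1}^{n-1}(Y_{t_{k}}-Y_{t_{k-1}})\Delta_{k}W^{i}.
\]
The first sum converges in $L^{2}$ to the It\^o integral. The second is bounded in $L^{2}$ and converges in probability to $\langle Y,W^{i}\rangle_{t}-\langle Y,W^{i}\rangle_{s}$. By~\eqref{ItoY}, this is the last integral in~\eqref{WZ}.

Now let $y\in\kk$ and $r\in[t_{k},t_{k+1}]$. The variable $\xi\Delta_{k}W^{i}$ is square-integrable and $\F_{r}$-measurable, so $\xi\Delta_{k}W^{i}\,Y_{r}\in\HH$ by truncation. Passing to the limit in Riemann sums gives $\xi\int_{s}^{t}Y\,d\nW^{i}\in\HH$. The last claim follows from~\eqref{WZ}.
\end{proof}

\subsection{Girsanov densities as stakes}

A process is called \emph{simple} if it is bounded, predictable and constant on the cells of a finite deterministic partition.

\begin{lemma}\label{Lem:stake}
Let $b$ be $\beta$ or a coordinate of $W$, and let $\eta>0$. There are $K>0$ and, for $\delta\in(0,1-s)$, simple processes $g^{\delta}$ that vanish outside $(s,s+\delta]$ and satisfy $|g^{\delta}|\leq K\delta^{-1/2}$, such that for all $y\in\g_{0}$
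\[
\limsup_{\delta\downarrow 0}E\Big[\Big|\xi\int_{s}^{s+\delta}g^{\delta}_{r}Y_{r}(y)\,db_{r}-\xi Y_{s}(y)\Big|^{\alpha}\Big]\leq\eta\,E[|\xi Y_{s}(y)|^{\alpha}].
\]
\end{lemma}

\begin{proof}
For a scalar Brownian motion $w$ and $\lambda>0$ let $\mathcal{E}_{r}:=\exp(-\lambda w_{r}-\lambda^{2}r/2)$. Then
\[
1-\int_{0}^{1}\lambda\mathcal{E}_{r}\,dw_{r}=\mathcal{E}_{1}\quad\text{and}\quad E[\mathcal{E}_{1}^{\alpha}]=e^{-\alpha(1-\alpha)\lambda^{2}/2}.
\]
Choose $\lambda$ so that this moment is less than $\eta$. Freeze $\lambda\mathcal{E}$ at the left endpoints of a fine partition and truncate it at a high level $K$. This gives a simple process $g$, which is a functional of $w$, with $E[|1-\int_{0}^{1}g\,dw|^{\alpha}]\leq\eta$.

We apply this to $w_{r}:=\delta^{-1/2}(b_{s+\delta r}-b_{s})$ and set $g^{\delta}_{s+\delta r}:=\delta^{-1/2}g_{r}$. Then $\int g^{\delta}\,db=\int g\,dw$ is independent of $\F_{s}$. Hence
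\[
E\Big[\Big|\xi Y_{s}(y)\Big(1-\int g^{\delta}\,db\Big)\Big|^{\alpha}\Big]\leq\eta\,E[|\xi Y_{s}(y)|^{\alpha}].
\]
Finally, the second moment of $\int g^{\delta}_{r}(Y_{r}(y)-Y_{s}(y))\,db_{r}$ is at most $cK^{2}|y|^{2}\delta$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:att}}

\begin{lemma}\label{Lem:rules}
For all $d$ and $N$ the space $\kk$ has the following properties.
\begin{enumerate}[(a)]
\item $e_{j}\in\kk$ for $j\in\{1,\dots,d\}$.
\item $[e_{i},e_{j}]\in\kk$ for $i,j\in\{1,\dots,d\}$.
\item If $y,[e_{1},y],\dots,[e_{d},y]\in\kk$, then $[e_{0},y]-\frac12\sum_{i=1}^{d}[e_{i},[e_{i},y]]\in\kk$.
\item If $d=1$ and $y\in\kk$, then $[e_{1},y]\in\kk$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $g^{\delta}$ from Lemma~\ref{Lem:stake} with $b=\beta$. Let $u^{j}:=\xi g^{\delta}$ and let all other entries of the control vanish. Then $\Phi(a)=\xi\int g^{\delta}Y(e_{j})\,d\beta$. Letting $\delta\downarrow 0$ and then $\eta\downarrow 0$ shows that $\xi Y_{s}(e_{j})\in\HH$.

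(b) Let $i\neq j$. Set $R^{ji}:=-R^{ij}:=\xi$ on $(s,t]$ and let all other entries of the control vanish. Then
\[
\Phi(a)=\xi\Big(\int_{s}^{t}Y(e_{j})\,dW^{i}-\int_{s}^{t}Y(e_{i})\,dW^{j}+\int_{s}^{t}Y([e_{i},e_{j}])\,dr\Big).
\]
We cancel the two stochastic integrals by their delayed interpolations. By (a) and Lemma~\ref{Lem:WZ}, $\HH$ contains
\[
\Phi(a)-\xi I_{i}(e_{j})+\xi I_{j}(e_{i})=-\xi\int_{s}^{t}Y_{r}([e_{i},e_{j}])\,dr.
\]
Now~\eqref{Diff} applies.

(c) We cancel the martingale part of~\eqref{ItoY} in the same way. The space $\HH$ contains
\[
\xi\Big(Y_{t}(y)-Y_{s}(y)-\sum_{i=1}^{d}I_{i}([e_{i},y])\Big)=\xi\int_{s}^{t}Y_{r}\Big(\mathcal{A}y-\sum_{i=1}^{d}[e_{i},[e_{i},y]]\Big)\,dr,
\]
and~\eqref{Diff} gives the claim.

(d) Take $g^{\delta}$ from Lemma~\ref{Lem:stake} with $b=W^{1}$. Since $g^{\delta}$ is simple, $\xi\int g^{\delta}\,dY(y)$ is a finite sum of terms $\xi'Y_{r}(y)$ with $r<1$ and $\xi'$ bounded and $\F_{r}$-measurable. So it belongs to $\HH$. As $d=1$, it equals
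\[
\xi\int_{s}^{s+\delta}g^{\delta}Y([e_{1},y])\,dW^{1}+\xi\int_{s}^{s+\delta}g^{\delta}Y(\mathcal{A}y)\,dr.
\]
The second term is $O(K\delta^{1/2})$ in $L^{2}$. Letting $\delta\downarrow 0$ and then $\eta\downarrow 0$ yields $\xi Y_{s}([e_{1},y])\in\HH$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:att}]
Let $d=1$. By (d), $\kk$ is invariant under $[e_{1},\cdot\,]$. Then (c) shows that it is invariant under $[e_{0},\cdot\,]$. It contains $e_{1}$ by (a), so $\kk=\g_{0}$.

Let $N\leq 2$. Then triple brackets vanish and $\g_{0}$ is spanned by $e_{j}$, $[e_{i},e_{j}]$ and $[e_{0},e_{j}]$ with $i,j\geq 1$. These belong to $\kk$ by (a), (b) and (c), respectively.
\end{proof}

\begin{remark}\label{Rem:break}
For $d\geq 2$ the proof of (d) breaks down, because one scalar stake multiplies the $d$ independent increments in $\sum_{i}Y([e_{i},y])\,dW^{i}$ at once. The control then only runs the clock of a multidimensional Brownian motion, which does not hit points. This happens already for $y=[e_{j},e_{0}]$. The brackets $[e_{i},[e_{j},e_{0}]]$ are the directions in which $\int W^{i}W^{j}\,dt$ moves, and this leads to Proposition~\ref{Prop:time}.
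\end{remark}

\section{Non-meeting results: proofs}\label{S4}

We use the classical argument for the polarity of points in the following form.

\begin{lemma}\label{Lem:polar}
Let $\varphi$ be a non-negative continuous adapted process. Suppose that for all $s\geq 0$ and $0<\varepsilon<K$, on the event $\{\varepsilon<\varphi_{s}<K\}$, the process $\log\varphi$, started at time $s$ and stopped when $\varphi$ leaves $(\varepsilon,K)$, is a local submartingale. Then, almost surely, $\varphi_{t}=0$ implies $\varphi=0$ on $[0,t]$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<\varepsilon_{0}<K$ and $A:=\{\varepsilon_{0}<\varphi_{s}<K\}$. On $A$ the stopped process $\log(K/\varphi)$ is a bounded non-negative supermartingale. So the probability that $A$ occurs and $\varphi$ then leaves $(\varepsilon,K)$ through $\varepsilon$ is at most $\log(K/\varepsilon_{0})/\log(K/\varepsilon)$. Letting $\varepsilon\downarrow 0$, we see that on $A$ the process almost surely does not reach $0$ before $K$ after time $s$. A union over rational $s$, $\varepsilon_{0}$ and $K$ completes the proof.
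\end{proof}

\subsection{Proof of Proposition~\ref{Prop:time}}

Set $h:=\tilde{B}-B$ and $v:=\tilde{V}-V$, so that $dv=h\,dt$. We consider the matrix process
\[
F:=\tilde{Q}-Q-vB'-\tilde{B}v'.
\]
Since $\tilde{B}\tilde{B}'-BB'=hB'+\tilde{B}h'$ and $v$ has finite variation,
\begin{equation}\label{dF}
dF=-v\,dW'-d\tilde{W}\,v'.
\end{equation}
Thus $F$ is a local martingale for every coupling. The covariance rate of $(W,\tilde{W})$ is
\[
\Sigma:=\begin{pmatrix}I&J\\ J'&I\end{pmatrix},\qquad 0\leq\Sigma\leq 2I.
\]
By~\eqref{dF}, the quadratic variation rates of the entries of $F$ sum to
\begin{equation}\label{mu}
\mu=2d|v|^{2}+2v'Jv\geq(2d-2)|v|^{2}.
\end{equation}
The local martingale $\sum_{i,j}\int F^{ij}\,dF^{ij}$ has quadratic variation rate $\nu=|\Sigma^{1/2}(F'v,Fv)|^{2}$, where $(F'v,Fv)$ is read as a vector in $\R^{2d}$. Where $F\neq 0$, It\^o's formula shows that $\log|F|$ has drift $(\mu|F|^{2}-2\nu)/(2|F|^{4})$. We claim that
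\begin{equation}\label{Key}
\mu|F|^{2}-2\nu\geq(2d-6)|v|^{2}|F|^{2}.
\end{equation}

For the proof we may assume $|v|=1$, by homogeneity. Let
\[
\kappa:=v'Fv,\qquad p_{1}:=F'v-\kappa v,\qquad p_{2}:=Fv-\kappa v.
\]
The vectors $p_{1}$ and $p_{2}$ are orthogonal to $v$. The matrices $\kappa vv'$, $vp_{1}'$ and $p_{2}v'$ are orthogonal components of $F$, so $\kappa^{2}+|p_{1}|^{2}+|p_{2}|^{2}\leq|F|^{2}$. In $\R^{2d}$ we set
\[
f:=(v,v)/\sqrt{2},\qquad w:=\kappa f+(p_{1},p_{2}),\qquad \Lambda:=I+(\sqrt{2}-1)ff'.
\]
Then $|f|=1$, $|w|\leq|F|$, $\Lambda w=(F'v,Fv)$ and $\Lambda^{2}=I+ff'$. With the operator norm $\|\cdot\|_{\mathrm{op}}$ it follows that
\[
\nu=|\Sigma^{1/2}\Lambda w|^{2}\leq\|\Sigma^{1/2}\Lambda^{2}\Sigma^{1/2}\|_{\mathrm{op}}|F|^{2}\leq(2+f'\Sigma f)|F|^{2}=(3+v'Jv)|F|^{2}.
\]
As $\mu=2d+2v'Jv$, this proves~\eqref{Key}.

For $d\geq 3$ the drift of $\log|F|$ is therefore non-negative, and Lemma~\ref{Lem:polar} applies to $\varphi=|F|$. Suppose that the two triples agree at a time $t>0$. Then $F_{t}=0$, and hence $F=0$ on $[0,t]$. Almost surely, a continuous local martingale and its quadratic variation have the same intervals of constancy. So~\eqref{mu} gives $v=0$ on $[0,t]$. On this interval we then have $h=\dot{v}=0$ and $\tilde{Q}-Q=F=0$. \qed

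\subsection{Proof of Proposition~\ref{Prop:free}}

Without the time letter, the coordinates of $Z$ have drifts that depend on $J$. We show that in high dimension the noise outweighs them. Split $\{1,\dots,d\}$ into three disjoint blocks $I_{1},I_{2},I_{3}$, each with at least $m:=133$ elements. For distinct letters $i,j,k\geq 1$, equation~\eqref{ItoZ} reads
\begin{equation}\label{Coord}
\begin{split}
dZ^{i}&=d\tilde{W}^{i}-dW^{i},\\
dZ^{ij}&=Z^{i}\,d\tilde{W}^{j}-Z^{j}\,dW^{i}-J^{ij}\,dt,\\
dZ^{ijk}&=Z^{ij}\,d\tilde{W}^{k}-Z^{jk}\,dW^{i}-J^{ik}Z^{j}\,dt.
\end{split}
\end{equation}
We define $U_{0}:=1$ and
\[
U_{1}:=\sum_{i=1}^{d}(Z^{i})^{2},\qquad U_{2}:=\sum_{(I_{1}\times I_{2})\cup(I_{2}\times I_{3})}(Z^{ij})^{2},\qquad U_{3}:=\sum_{I_{1}\times I_{2}\times I_{3}}(Z^{ijk})^{2}.
\]
For $k=1,2,3$ let $b_{k}$ be the drift of $U_{k}$ and $\sigma_{k}^{2}$ its quadratic variation rate. Put $\theta:=(2\operatorname{tr}(I-J))^{1/2}$.

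\begin{lemma}\label{Lem:U}
We have $\sigma_{k}\leq 4\sqrt{U_{k-1}U_{k}}$ for $k=1,2,3$, and
\[
b_{1}=\theta^{2},\qquad b_{2}\geq(m-1)U_{1}-2\theta\sqrt{U_{2}},\qquad b_{3}\geq(m-1)U_{2}-2\theta\sqrt{U_{1}U_{3}}.
\]
\end{lemma}

\begin{proof}
By~\eqref{Coord} and the Cauchy--Schwarz inequality, the martingale part of $dU_{k}$ has the form $2(q'\,dW+\tilde{q}'\,d\tilde{W})$ with $|q|,|\tilde{q}|\leq\sqrt{U_{k-1}U_{k}}$. This gives the bound on $\sigma_{k}$. The formula for $b_{1}$ is immediate. Since $|J|^{2}\leq d$, we have $|I-J|^{2}\leq\theta^{2}$. Hence the squares of the off-diagonal entries of $J$ sum to at most $\theta^{2}$.

Let $h_{l}:=(Z^{i})_{i\in I_{l}}$. The quadratic variation rates of the $Z^{ij}$ with $(i,j)\in I_{1}\times I_{2}$ sum to
\[
\sum_{i,j}\big((Z^{i})^{2}+(Z^{j})^{2}-2J^{ij}Z^{i}Z^{j}\big)\geq m(|h_{1}|^{2}+|h_{2}|^{2})-2|h_{1}||h_{2}|\geq(m-1)(|h_{1}|^{2}+|h_{2}|^{2}).
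\]
The same estimate holds for $I_{2}\times I_{3}$. The remaining part of $b_{2}$ is $-2\sum Z^{ij}J^{ij}\geq-2\theta\sqrt{U_{2}}$.

For $b_{3}$ we apply the operator norm bound on $J$ for each fixed $j\in I_{2}$ and obtain
\[
\sum_{i,j,k}\big((Z^{ij})^{2}+(Z^{jk})^{2}-2J^{ik}Z^{ij}Z^{jk}\big)\geq(m-1)U_{2}.
\]
The remaining part is $-2\sum Z^{ijk}J^{ik}Z^{j}\geq-2\theta\sqrt{U_{1}U_{3}}$.
\end{proof}

We combine the three levels into an implicitly defined homogeneous gauge, of the kind used by Hebisch and Sikora~\cite{HS}. If $U:=(U_{1},U_{2},U_{3})\neq 0$, let $r>0$ be the unique solution of
\begin{equation}\label{Gauge}
rU_{1}+r^{2}U_{2}+r^{3}U_{3}=1
\end{equation}
and set $\varphi:=1/r$. If $U=0$, set $\varphi:=0$. By the implicit function theorem, $r$ is a smooth function of $U$ on $\R_{+}^{3}\setminus\{0\}$. Since $\varphi\leq 3\max_{k}U_{k}^{1/k}$, the process $\varphi$ is continuous.

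Where $U\neq 0$, let $\ell:=\log r$, $p_{k}:=r^{k}U_{k}$ and $p:=p_{1}+p_{2}$. Thus $p_{1}+p_{2}+p_{3}=1$. It\^o's formula applied to~\eqref{Gauge} gives
\begin{equation}\label{Itol}
0=\sum_{k}r^{k}\,dU_{k}+\Big(\sum_{k}kp_{k}\Big)d\ell+\sum_{k}kr^{k}\,d\langle U_{k},\ell\rangle+\frac12\Big(\sum_{k}k^{2}p_{k}\Big)d\langle\ell\rangle.
\end{equation}
By Lemma~\ref{Lem:U},
\[
\sum_{k}r^{k}b_{k}\geq r\big(\theta^{2}+(m-1)p-2\theta(\sqrt{p_{2}}+\sqrt{p_{1}})\big)\geq(m-3)rp.
\]
The same lemma and the Cauchy--Schwarz inequality yield
\[
r\sigma_{1}\leq 4\sqrt{rp},\qquad r^{2}\sigma_{2}+r^{3}\sigma_{3}\leq 4\sqrt{r}\big(\sqrt{p_{1}p_{2}}+\sqrt{p_{2}p_{3}}\big)\leq 4\sqrt{rp}.
\]
As $\sum_{k}kp_{k}\geq 1$, the martingale part of~\eqref{Itol} shows that the quadratic variation rate of $\ell$ is at most $(8\sqrt{rp})^{2}$. Further, $\sum_{k}kr^{k}\sigma_{k}\leq 16\sqrt{rp}$. So the third term in~\eqref{Itol} has a rate of at least $-128rp$, and the fourth is non-negative. The drift $b$ of $\ell$ therefore satisfies
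\[
\Big(\sum_{k}kp_{k}\Big)b\leq-(m-3)rp+128rp\leq 0.
\]
Thus $\log\varphi=-\ell$ has non-negative drift, and Lemma~\ref{Lem:polar} applies.

If $\pi X_{t}=\pi\tilde{X}_{t}$, then $\pi Z_{t}=\one$ and $\varphi_{t}=0$. Hence $U_{1}=0$ on $[0,t]$. By the first line of~\eqref{Coord}, $W=\tilde{W}$ on $[0,t]$. \qed

\section{Proof of the main result}\label{S5}

\subsection{Linearisation near the diagonal}\label{S5.1}

We return to the setting of Section~\ref{S2.2}. Given $z\in G_{0}$ and a control $a$ with $\|a\|\leq 1$, let $\tilde{W}$ be defined by~\eqref{Wtilde}. We set $Z:=S^{-1}z\tilde{S}$ and $M:=SZS^{-1}=z\tilde{S}S^{-1}$.

\begin{lemma}\label{Lem:lin}
If $|\log z|\leq\varepsilon$ and $\|a\|\leq\varepsilon$ for some $\varepsilon\leq 1$, then
\[
E\big[|M_{1}-\one-\log z-\Phi(a)|^{2}\big]\leq c\varepsilon^{4}.
\]
\end{lemma}

\begin{proof}
Let $D:=\tilde{W}-W$. Then $dD=(R+\Theta)\,dW+u\,d\beta$ with $|\Theta|\leq c\varepsilon^{2}$. In the Stratonovich product rule for $z\tilde{S}S^{-1}$ the time terms cancel, and we obtain
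\[
dM=M\circ dH,\qquad H:=\sum_{j=1}^{d}\int_{0}^{\cdot}Y(e_{j})\circ dD^{j}.
\]
By~\eqref{ItoY},
\[
dH=\sum_{j}Y(e_{j})\,dD^{j}+\frac12\sum_{i,j}(R+\Theta)^{ji}\,Y([e_{i},e_{j}])\,dt.
\]
Comparing with~\eqref{Phi}, we see that $H_{1}-\Phi(a)$ is $O(\varepsilon^{2})$ in $L^{2}$.

The coefficients of the It\^o process $H$ are bounded by $c\varepsilon\sup_{t\leq 1}|S_{t}||S_{t}^{-1}|$, and this supremum has all moments. Let $H^{(k)}$ be the $k$-fold iterated Stratonovich integral of $H$. By induction and the inequalities of H\"older and Burkholder--Davis--Gundy, $\sup_{t\leq 1}|H^{(k)}_{t}|$ is $O(\varepsilon^{k})$ in every $L^{p}$. Since $\mathcal{T}$ is truncated, $M=z(\one+H+H^{(2)}+\cdots+H^{(N)})$. The claim follows because $z=\one+\log z+O(\varepsilon^{2})$.
\end{proof}

\subsection{Contraction and meeting in finite time}\label{S5.2}

In this subsection we assume that $\kk_{\alpha}=\g_{0}$ for every $\alpha\in(0,1)$.

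\begin{proposition}\label{Prop:contr}
For $\alpha\in(0,1)$ and $\eta>0$ there are $\varepsilon_{0}>0$ and a linear map $y\mapsto a(y)$ from $\g_{0}$ to the controls with the following property. If $z\in G_{0}$ and $|z-\one|\leq\varepsilon_{0}$, then $\|a(\log z)\|\leq 1$, and under this control
\[
E[|Z_{1}-\one|^{\alpha}]\leq\eta|z-\one|^{\alpha}.
\]
\end{proposition}

\begin{proof}
Let $\alpha':=(1+\alpha)/2$, let $\eta'>0$, and let $y_{1},\dots,y_{n}$ be an orthonormal basis of $\g_{0}$. Since $-y_{l}=-Y_{0}(y_{l})\in\HH_{\alpha'}$, there are controls $a_{l}$ with $E[|y_{l}+\Phi(a_{l})|^{\alpha'}]\leq\eta'$. Set $a(y):=\sum_{l}\langle y,y_{l}\rangle a_{l}$. Then $\|a(y)\|\leq K|y|$ for some $K\geq 1$, and
\[
E[|y+\Phi(a(y))|^{\alpha'}]\leq n\eta'|y|^{\alpha'}.
\]
For $y=\log z$ and small $|y|$, Lemma~\ref{Lem:lin} gives
\[
E[|M_{1}-\one|^{\alpha'}]\leq n\eta'|y|^{\alpha'}+c(K|y|)^{2\alpha'}\leq 2n\eta'|y|^{\alpha'}.
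\]
Now $Z_{1}-\one=S_{1}^{-1}(M_{1}-\one)S_{1}$, and $|y|\leq 2|z-\one|$ near $\one$. By H\"older's inequality,
\[
E[|Z_{1}-\one|^{\alpha}]\leq c(\eta')^{\alpha/\alpha'}|z-\one|^{\alpha},
\]
where $c$ does not depend on $\eta'$. We first choose $\eta'$ and then $\varepsilon_{0}$ small enough.
\end{proof}

A control can be written as a predictable functional of the path of $(W,\beta)$. So we can run it on an interval $[s,s+r^{-2}]$ by evaluating it on the Brownian motion $r((W,\beta)_{s+\cdot/r^{2}}-(W,\beta)_{s})$, which is independent of $\F_{s}$. By~\eqref{Flow}, the process $\delta_{r}Z_{s+\cdot/r^{2}}$ is then the difference process for this control, started at $\delta_{r}Z_{s}$. The control may depend measurably on this starting point, and our estimates then hold conditionally on $\F_{s}$. When such pieces are concatenated, $\tilde{W}$ is still of the form~\eqref{Wtilde} and hence a Brownian motion.

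\begin{proposition}\label{Prop:finite}
For $\alpha\in(0,1)$ there is $c_{\alpha}\geq 1$ such that for every $z\in G_{0}$ some control, depending measurably on $z$ and of norm at most one, satisfies
\[
P(Z_{1}\neq\one)\leq c_{\alpha}|z-\one|^{\alpha}\quad\text{and}\quad E[|Z_{1}-\one|^{\alpha}]\leq c_{\alpha}|z-\one|^{\alpha}.
\]
\end{proposition}

\begin{proof}
Take $\varepsilon_{0}$ and $a(\cdot)$ from Proposition~\ref{Prop:contr} with $\eta=4^{-N}$. Let $s_{k}:=\sum_{j=1}^{k}4^{-j}$ for $k\geq 0$, and $s_{\infty}:=1/3$. We define recursively
\[
\zeta_{k}:=\delta_{2^{k+1}}Z_{s_{k}},\qquad \kappa:=\inf\{k\geq 0\,|\,|\zeta_{k}-\one|>\varepsilon_{0}\}.
\]
Here, for $k<\kappa$, we run the control $a(\log\zeta_{k})$ on $[s_{k},s_{k+1}]$. After time $s_{\kappa}$ we use the zero control.

By Proposition~\ref{Prop:contr} and~\eqref{Dil}, on $\{k<\kappa\}$ we have
\[
E[|\zeta_{k+1}-\one|^{\alpha}\,|\,\F_{s_{k}}]\leq 4^{N\alpha}\eta\,|\zeta_{k}-\one|^{\alpha}\leq|\zeta_{k}-\one|^{\alpha}.
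\]
So $|\zeta_{k\wedge\kappa}-\one|^{\alpha}$ is a non-negative supermartingale, and Fatou's lemma gives
\begin{equation}\label{Fail}
\varepsilon_{0}^{\alpha}P(\kappa<\infty)\leq E[|\zeta_{\kappa}-\one|^{\alpha};\,\kappa<\infty]\leq 4^{N}|z-\one|^{\alpha}.
\end{equation}
On $\{\kappa=\infty\}$ we have $|Z_{s_{k}}-\one|\leq 2^{-k-1}\varepsilon_{0}$ for all $k$, by~\eqref{Dil}. Continuity gives $Z_{1/3}=\one$, and hence $Z_{1}=\one$. This proves the first bound.

On $\{\kappa=k\}$ we have $Z_{1}-\one=S_{s_{k},1}^{-1}(Z_{s_{k}}-\one)S_{s_{k},1}$. Here $S_{s_{k},1}$ is independent of $\F_{s_{k}}$, and $|Z_{s_{k}}-\one|\leq|\zeta_{k}-\one|$. Summing over $k$ and using~\eqref{Fail} yields the second bound.
\end{proof}

\subsection{Proofs of Theorems~\ref{Thm:crit} and~\ref{Main}}

\begin{proof}[Proof of Theorem~\ref{Thm:crit}]
Let $z:=x^{-1}\tilde{x}\in G_{0}$ and $\gamma\in(0,1/2)$. Choose $\alpha\in(2\gamma,1)$ and then $L\geq 2$ such that $c_{\alpha}L^{-\alpha}\leq L^{-2\gamma}$. We set
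\[
T_{0}:=0,\qquad T_{j+1}:=T_{j}+L^{2j},\qquad z_{j}:=\delta_{L^{-j}}Z_{T_{j}}.
\]
On $[T_{j},T_{j+1}]$ we run the control that Proposition~\ref{Prop:finite} provides for $z_{j}$. This defines a co-adapted coupling on $[0,\infty)$.

The second bound of that proposition and~\eqref{Dil} give
\[
E[|z_{j+1}-\one|^{\alpha}]\leq c_{\alpha}L^{-\alpha}E[|z_{j}-\one|^{\alpha}]\leq L^{-2\gamma}E[|z_{j}-\one|^{\alpha}].
\]
By the first bound,
\[
P(\tau>T_{j+1})\leq P(Z_{T_{j+1}}\neq\one)\leq c_{\alpha}L^{-2\gamma j}|z-\one|^{\alpha}.
\]
Every $t\geq 1$ satisfies $T_{j+1}\leq t<T_{j+2}\leq 2L^{2j+2}$ for some $j\geq 0$. Therefore
\[
P(\tau>t)\leq c_{\alpha}(2L^{2})^{\gamma}|z-\one|^{\alpha}\,t^{-\gamma}.
\]
If we switch to the zero control at time $\tau$, the two copies stay together from then on.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
(i) This follows from Proposition~\ref{Prop:att} and Theorem~\ref{Thm:crit}.

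(ii) Let $\rho:=\inf\{t\geq 0\,|\,W_{t}\neq\tilde{W}_{t}\}$. By pathwise uniqueness for~\eqref{SDE}, almost surely $S=\tilde{S}$ up to time $\rho$. As $x\neq\tilde{x}$, the processes $X$ and $\tilde{X}$ differ at every finite time $t\leq\rho$.

For $i,j\in\{1,\dots,d\}$ we set
\[
B^{i}:=X^{i},\qquad V^{i}:=X^{i0},\qquad Q^{ij}:=X^{ij0}+X^{ji0}.
\]
By~\eqref{SDE} and the relation $X^{ij}+X^{ji}=X^{i}X^{j}$, these processes satisfy~\eqref{Triple}. The same holds for the corresponding coordinates of $\tilde{X}$. If $X_{t}=\tilde{X}_{t}$ for some $t$, then Proposition~\ref{Prop:time} gives $B=\tilde{B}$ on $[0,t]$. Hence $W=\tilde{W}$ on $[0,t]$ and $t\leq\rho$, which is a contradiction.

(iii) As in (ii), $\pi X_{t}=(\pi x)(\pi S_{t})$ and $\pi\tilde{X}_{t}$ differ at every finite time $t\leq\rho$. By Proposition~\ref{Prop:free}, they cannot agree at any later time either.
\end{proof}

\end{document}
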